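\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{lemdef}[lemma]{Lemma/Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ox}{\otimes}

\title[The cup product via a universal cocycle]{The cup product on Hochschild cohomology via a universal cocycle: a short proof of Negron's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Negron proved that if $\pi:C\to A$ is an acyclic twisting cochain, with $C$ a curved dg coalgebra and $A$ a dg algebra, then the dg algebra $\Hom^\pi_k(C,A)$ computes the Hochschild cohomology ring of $A$. We give a short, elementary proof of the full statement. The multiplicative part follows from one equation, which says that the inclusion $C\to A\ox_\pi C\ox_\pi A$ is a cocycle. The homological part follows from one geometric series.
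\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$, with no restriction on its characteristic, and a dg algebra $A$ over $k$. The self-extensions of the diagonal bimodule form a graded ring
\[
HH^\bullet(A)=\Ext^\bullet_{A^e}(A,A),
\]
the Hochschild cohomology of $A$ with its cup product. Our subject is the following theorem of Negron \cite[Theorems 1.1 and 5.3]{N}, which allows one to compute this ring from a coalgebra much smaller than the bar construction.

\begin{theorem}[\ref{main}]\label{intro}
Suppose $\pi:C\to A$ is a twisting cochain from a possibly curved dg coalgebra to a dg algebra, and put $K=A\ox_\pi C\ox_\pi A$. Then there is a canonical dg algebra map
\[
l:\Hom^\pi_k(C,A)\to\End_{A^e}(K).
\]
For acyclic $\pi$, the target represents $\RHom_{A^e}(A,A)$ and $l$ is a quasi-isomorphism. The graded rings $H^\bullet(\Hom^\pi_k(C,A))$ and $HH^\bullet(A)$ are then isomorphic.
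\end{theorem}

No boundedness, finiteness, or augmentation is assumed. When $A$ is Koszul, this is the result from which \cite{N} obtains the description of $HH^\bullet(A)$ as the cohomology of $A^!\ox A$.

The proof has two steps. For each dg bimodule $M$, the graded maps $C\to M$ carry a twisted differential $D$ and a convolution action $\ast$ of $\Hom_k(C,A)$. The differential of $K$ is characterized by the equation
\[
Du=0,\qquad\text{where }u:C\to K,\quad u(c)=1\ox c\ox 1.
\]
We define $l(f)$ by $l(f)u=u\ast f$. Associativity of $\ast$ makes $l$ multiplicative, and the Leibniz rule makes it a chain map. For the second step, take a $k$-linear contraction $h$ of an acyclic bimodule $N$. The null-homotopic operator $Dh+hD$ on $\Hom^\pi_k(C,N)$ is inverted by a geometric series, so this complex is acyclic. This proves both remaining claims.

Let us compare with the earlier arguments. The proof in \cite{N} uses
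\begin{enumerate}
\item a curved $\Hom_k(C,A)$-bimodule structure on $A\ox C\ox A$, verified on elements (Lemmas 3.5 and 3.11 there);
\item a twisting functor on such bimodules (3.4 and 3.10);
\item a second calculation on elements, identifying $\Hom_{A^e}(K,M)$ (Proposition 4.1);
\item a split filtration of $K$, together with a semi-projectivity criterion from the work of Barthel, May, and Riehl on model structures (Propositions 6.3 and 6.4, and \cite{BMR}).
\end{enumerate}
The equation $Du=0$ replaces (1)--(3), and the geometric series replaces (4). The only result we quote is the textbook description of the coradical filtration. Curvature occurs in one calculation, and rings need no separate treatment.

Variants of the theorem, including $A_\infty$ versions, are due to Herscovich \cite{He1,He2} and to Briggs and G\'elinas \cite{BG}. See also Keller \cite{Ke}. These works concern augmented or filtered connected algebras and use the bar construction, which plays no part here. For the statement about $l$ itself, \cite[Section 2.1]{BG} refers to Negron.

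Several ingredients below are borrowed. The map $l$, the fact that $K\to A$ provides a left inverse to it, and the observation that $[\pi,-]$ shifts the coradical filtration all come from \cite{N}. For one-sided twisted tensor products without curvature \cite{Br,Gu}, the relation with twisted homs, and the resulting relation between cap and cup products, are classical \cite[Section 1.2]{Hu}. The geometric series is the device behind the perturbation lemma \cite[Section 3]{Gu}, which has curved versions \cite{Ho,Tu}, and behind Takeuchi's criterion for convolution invertibility \cite[Lemma 5.2.10]{M}. We use that device directly and need none of these lemmas. Our contribution is the reduction of the whole theorem to the two steps above.

\subsection{Organization}
Sections \ref{prelim} and \ref{twist} set up convolution and the twisted differential. Section \ref{univ} constructs $K$ from the equation $Du=0$. In Section \ref{statement} we state the theorem precisely and prove its multiplicative part, and in Section \ref{acyc} we finish the proof.

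\section*{Notations and conventions}

Gradings are cohomological, maps are homogeneous and $k$-linear, and tensor products of maps obey the Koszul sign rule. Algebras and modules are unital, and coalgebras are counital. Juxtaposition of maps means composition. If graded spaces $X$ and $Y$ carry degree $1$ operators $d_X$ and $d_Y$, of square zero or not, we write
\[
\partial\varphi=d_Y\varphi-(-1)^{|\varphi|}\varphi d_X\qquad\text{for }\varphi:X\to Y.
\]
The operation $\partial$ obeys the graded Leibniz rule for both composites and tensor products of maps.

A \emph{pre-dg bimodule} over $A$ is a graded bimodule $M$ with a degree $1$ operator $d_M$ satisfying the Leibniz rule for both actions. It is a dg bimodule when $d_M^2=0$. We denote by $\Hom_{A^e}(M,N)$ the graded space of maps with $\varphi(amb)=(-1)^{|\varphi||a|}a\varphi(m)b$, equipped with $\partial$.

\section{Preliminaries on curved dg coalgebras and convolution}\label{prelim}

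Our signs are those of \cite{N}.

\begin{definition}[Curved dg coalgebras]
A curved dg coalgebra consists of a graded coalgebra $(C,\Delta,\epsilon_C)$, a coderivation $d_C$ of degree $1$, and a functional $\theta:C\to k$ of degree $2$, subject to
\[
d_C^2=(\theta\ox\id-\id\ox\theta)\Delta,\qquad \theta d_C=0.
\]
Ordinary dg coalgebras are those with $\theta=0$.
\end{definition}

The coradical $C_0$ is the sum of the simple subcoalgebras of $C$. By \cite[Theorem 5.2.2]{M}, in any coalgebra it is the first term of a chain of subspaces $C_0\subset C_1\subset\cdots$ with
\begin{equation}\label{corad}
C=\bigcup_{n\geq0}C_n,\qquad \Delta(C_n)\subset\sum_{i=0}^nC_i\ox C_{n-i}.
\end{equation}
We set $C_{-1}=0$.

Let $M$ be a pre-dg bimodule, and let $\mu$ stand for the product of $A$ or for either action on $M$. By associativity and coassociativity, the convolution
\[
x\ast y=\mu(x\ox y)\Delta
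\]
makes $\Hom_k(C,A)$ a graded algebra with unit $\mathbf 1=1_A\epsilon_C$, and makes $\Hom_k(C,M)$ a graded bimodule over it. Brackets will denote graded commutators for $\ast$. Since $\partial\mu=0$ and $\partial\Delta=0$, the operation $\partial$ obeys the Leibniz rule for $\ast$. Regard $\theta$ as a map to $A$ through the unit. The curvature axiom then gives, for $x:C\to M$,
\begin{equation}\label{square}
\partial^2x=d_M^2x-xd_C^2=d_M^2x-[\theta,x].
\end{equation}

\section{Twisting cochains and twisted homs}\label{twist}

\begin{definition}[Twisting cochains]
A twisting cochain is an element $\pi\in\Hom_k(C,A)$ of degree $1$ for which
\[
\pi\ast\pi-\partial\pi-\theta=0.
\]
\end{definition}

We fix such a $\pi$ from now on.

\begin{lemdef}[Twisted homs]\label{rules}
For a pre-dg bimodule $M$, let $\Hom^\pi_k(C,M)$ be $\Hom_k(C,M)$ with the operator $D=\partial-[\pi,-]$. Take $x:C\to M$, $f:C\to A$, and $\varphi\in\Hom_{A^e}(M,N)$, with $N$ a second pre-dg bimodule. Then
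\begin{align}
D(x\ast f)&=(Dx)\ast f+(-1)^{|x|}x\ast Df,\label{leib}\\
D^2x&=d_M^2x,\label{DD}\\
\varphi(x\ast f)&=(\varphi x)\ast f,\label{lin}\\
D(\varphi x)&=(\partial\varphi)x+(-1)^{|\varphi|}\varphi\,Dx.\label{nat}
\end{align}
In particular $\Hom^\pi_k(C,A)$ is a dg algebra, and $\Hom^\pi_k(C,M)$ is a complex for every dg bimodule $M$.
\end{lemdef}

\begin{proof}
Both $\partial$ and $[\pi,-]$ obey the Leibniz rule, which gives \eqref{leib}. As $\pi$ is odd, we have $\partial[\pi,x]+[\pi,\partial x]=[\partial\pi,x]$ and $[\pi,[\pi,x]]=[\pi\ast\pi,x]$. So \eqref{square} yields
\[
D^2x=d_M^2x+[\pi\ast\pi-\partial\pi-\theta,\,x]=d_M^2x.
\]
Right linearity of $\varphi$ gives \eqref{lin}, and left linearity gives $\varphi(\pi\ast x)=(-1)^{|\varphi|}\pi\ast(\varphi x)$. Hence $[\pi,\varphi x]=(-1)^{|\varphi|}\varphi[\pi,x]$. Subtracting this from the Leibniz rule for $\partial(\varphi x)$ gives \eqref{nat}.
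\end{proof}

\section{The twisted tensor product and its universal cocycle}\label{univ}

Let $K=A\ox C\ox A$ be the free graded bimodule on $C$, and let $u:C\to K$ be the inclusion $u(c)=1\ox c\ox1$. Bimodule maps out of $K$, and pre-dg structures on $K$, are uniquely determined by their composites with $u$, and these composites may be prescribed freely.

\begin{definition}[Twisted tensor product]
We write $A\ox_\pi C\ox_\pi A$ for $K$ with the pre-dg structure given by $d_Ku=ud_C+\pi\ast u-u\ast\pi$, that is, by
\begin{equation}\label{Du}
Du=0.
\end{equation}
\end{definition}

Written out, with $\Delta(c)=c_1\ox c_2$, this reads
\begin{align*}
d_K(a\ox c\ox b)={}&d_{A\ox C\ox A}(a\ox c\ox b)+(-1)^{|a|}a\pi(c_1)\ox c_2\ox b\\
&-(-1)^{|a|+|c_1|}a\ox c_1\ox\pi(c_2)b.
\end{align*}
So $K$ is the twisted tensor product of \cite[Section 3]{N}.\footnote{This agrees with Definition 3.6 of \cite{N} and with the operator formula given there. The intervening display on elements has the signs of the two twisting terms reversed.} We will use only \eqref{Du}.

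\begin{proposition}\label{rep}
We have $d_K^2=0$, and for each dg bimodule $M$ the map
\[
\Hom_{A^e}(K,M)\to\Hom^\pi_k(C,M),\qquad\varphi\mapsto\varphi u,
\]
is an isomorphism of complexes.
\end{proposition}

\begin{proof}
The Leibniz rule and $d_A^2=0$ make $d_K^2$ a bimodule map. It vanishes, since $d_K^2u=D^2u=0$ by \eqref{DD} and \eqref{Du}. The map $\varphi\mapsto\varphi u$ is bijective by freeness, and $D(\varphi u)=(\partial\varphi)u$ by \eqref{nat} and \eqref{Du}.
\end{proof}

For instance, the unit $\mathbf 1$ of the dg algebra $\Hom^\pi_k(C,A)$ is a cocycle. It therefore corresponds to a map of dg bimodules
\[
\varepsilon:K\to A,\qquad\varepsilon u=\mathbf 1,
\]
namely $\varepsilon(a\ox c\ox b)=\epsilon_C(c)ab$.

\section{Presentation of the main theorem: the dg algebra map $l$}\label{statement}

We use the definitions of \cite[Sections 5 and 6]{N}.

\begin{definition}[Acyclic twisting cochains]
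We call $\pi$ acyclic if $\dim C_0=1$, both $d_C$ and $\pi$ vanish on $C_0$, and $\varepsilon:K\to A$ is a quasi-isomorphism.
\end{definition}

\begin{definition}[Hochschild cohomology]\label{HH}
A dg bimodule $P$ is semi-projective if its underlying graded bimodule is projective and $\Hom_{A^e}(P,-)$ sends acyclic dg bimodules to acyclic complexes. A semi-projective approximation of $A$ is a surjective quasi-isomorphism $P\to A$ with $P$ semi-projective. Given one, $\RHom_{A^e}(A,A)$ is represented by the dg algebra $\End_{A^e}(P)$, and
\[
HH^\bullet(A)=H^\bullet(\End_{A^e}(P)),\qquad HH^\bullet(A,M)=H^\bullet(\Hom_{A^e}(P,M)).
\]
\end{definition}

The choice of $P$ is immaterial. Indeed, taking cones shows that $\Hom_{A^e}(P,-)$ preserves quasi-isomorphisms, so any two approximations are uniquely isomorphic over $A$ in the homotopy category.

\begin{theorem}[Negron]\label{main}
Let $\pi:C\to A$ be a twisting cochain from a curved dg coalgebra to a dg algebra, and put $K=A\ox_\pi C\ox_\pi A$.
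\begin{enumerate}
\item[(i)] The formula
\[
l(f)(a\ox c\ox b)=(-1)^{|f|(|a|+|c_1|)}a\ox c_1\ox f(c_2)b
\]
defines a dg algebra map $l:\Hom^\pi_k(C,A)\to\End_{A^e}(K)$.
\item[(ii)] If $\pi$ is acyclic, then $\varepsilon:K\to A$ is a semi-projective approximation and $l$ is a quasi-isomorphism. Thus $l$ induces an isomorphism of graded rings $H^\bullet(\Hom^\pi_k(C,A))\cong HH^\bullet(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (i)]
Since $(u\ast f)(c)=(-1)^{|f||c_1|}1\ox c_1\ox f(c_2)$, the formula describes the unique bimodule map with
\[
l(f)u=u\ast f.
\]
Equalities of bimodule maps can be tested after composing with $u$. Clearly $l(\mathbf 1)=\id_K$. By \eqref{lin},
\[
l(f)l(g)u=l(f)(u\ast g)=(l(f)u)\ast g=u\ast f\ast g=l(f\ast g)u.
\]
By Proposition \ref{rep}, \eqref{leib}, and \eqref{Du},
\[
(\partial\, l(f))u=D(u\ast f)=u\ast Df=l(Df)u.\qedhere
\]
\end{proof}

\section{Acyclic coefficients: end of the proof}\label{acyc}

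\begin{proposition}\label{vanish}
Suppose $\pi(C_0)=0$. If $N$ is an acyclic dg bimodule, then $\Hom^\pi_k(C,N)$ is acyclic.
\end{proposition}

\begin{proof}
As $k$ is a field, there is a $k$-linear $h:N\to N$ of degree $-1$ with $\partial h=\id_N$. Let $h$ act on $\Hom_k(C,N)$ by composition. Then $\partial(hx)+h\,\partial x=x$, so
\[
Dh+hD=\id-T,\qquad\text{where}\quad Tx=[\pi,hx]+h[\pi,x].
\]
Thus $\id-T$ is a chain map inducing zero on cohomology, and it suffices to show that it is bijective.

Suppose $x$ vanishes on $C_{n-1}$. Then $\pi\ox x$ kills each summand $C_i\ox C_{n-i}$ in \eqref{corad}: the map $\pi$ kills the first factor if $i=0$, and $x$ kills the second if $i>0$. (Koszul signs are harmless, because kernels of homogeneous maps are graded.) So $\pi\ast x$ vanishes on $C_n$, and symmetrically so does $x\ast\pi$. The same applies to $hx$. Hence, for $n\geq0$,
\begin{equation}\label{shift}
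x(C_{n-1})=0\quad\Longrightarrow\quad(Tx)(C_n)=0.
\end{equation}
By induction, for arbitrary $x$ the map $T^mx$ vanishes on $C_n$ once $m>n$. The series
\[
Sx=x+Tx+T^2x+\cdots
\]
is therefore finite on each $C_n$, and defines a map $C\to N$ of degree $|x|$. By \eqref{shift}, the restriction of $Ty$ to $C_n$ depends only on that of $y$, so $T$ may be applied to the series term by term. Telescoping gives $(\id-T)S=S(\id-T)=\id$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
The bimodule $K$ is graded free, so Propositions \ref{rep} and \ref{vanish} say that it is semi-projective. The quasi-isomorphism $\varepsilon$ is onto because $\epsilon_C\neq0$. It is thus a semi-projective approximation, and $N=\ker\varepsilon$ is acyclic.

Under Proposition \ref{rep}, $l$ becomes the chain map $f\mapsto u\ast f$ into $\Hom^\pi_k(C,K)$. Composition with $\varepsilon$ is a chain map in the other direction by \eqref{nat}, and $\varepsilon(u\ast f)=\mathbf 1\ast f=f$ by \eqref{lin}. Consequently $l$ is the inclusion of the first summand in a decomposition of complexes
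\[
\End_{A^e}(K)\cong\Hom^\pi_k(C,K)\cong\Hom^\pi_k(C,A)\oplus\Hom^\pi_k(C,N).
\]
The second summand is acyclic by Proposition \ref{vanish}, so $l$ is a quasi-isomorphism. The statement about rings now follows from (i) and Definition \ref{HH}.
\end{proof}

The version with coefficients \cite[Theorem 5.5(1)]{N} follows at once, along with its module structure.

\begin{corollary}
For acyclic $\pi$ and any dg bimodule $M$, we have $HH^\bullet(A,M)\cong H^\bullet(\Hom^\pi_k(C,M))$. The right Yoneda action of $HH^\bullet(A)$ is given by convolution.
\end{corollary}

\begin{proof}
Take $P=K$ in Definition \ref{HH} and apply Proposition \ref{rep}. For the action, \eqref{lin} gives $\varphi\, l(f)u=(\varphi u)\ast f$.
\end{proof}

We end with some comments on what the argument yields and what it requires.

\begin{remark}
The proof supplies a homotopy. Being inverse to a chain map, $S$ commutes with $D$, so $hS$ contracts $\Hom^\pi_k(C,N)$. For $N=\ker\varepsilon$, the operator
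\[
x\mapsto hS\big(x-u\ast(\varepsilon x)\big)
\]
is then a homotopy between the identity of $\Hom^\pi_k(C,K)\cong\End_{A^e}(K)$ and the projection onto the image of $l$.
\end{remark}

\begin{remark}
The operator $T$ does not involve $d_C$. We therefore never needed $d_C$ to preserve the coradical filtration, as one does in order to filter $K$ by subcomplexes. Nor did we need $C_0$ to be one dimensional. Theorem \ref{main}(ii) holds as soon as $C\neq0$, $\pi(C_0)=0$, and $\varepsilon$ is a quasi-isomorphism.
\end{remark}

The condition $\pi(C_0)=0$ cannot be omitted from this last statement. The familiar dg algebra freely generated by a Maurer--Cartan element shows why.

\begin{example}
Let $A=k\langle t\rangle$ with $|t|=1$ and $d_At=t^2$. Then $d_A(t^n)$ is $t^{n+1}$ for odd $n$ and $0$ for even $n$, so $H^\bullet(A)=k$. The zero twisting cochain $k\to A$ is acyclic, and the theorem gives $HH^\bullet(A)=k$.

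Now let $C$ have a basis of two grouplikes $g_0,g_1$ in degree $0$, and put $\pi(g_0)=0$, $\pi(g_1)=t$. The summand $A\ox g_1\ox A$ of $K$ has the acyclic complex $(A,\ b\mapsto d_Ab-tb)$ as a tensor factor, so $\varepsilon$ is still a quasi-isomorphism. However, $d_A-[t,-]=-d_A$ on $A$. Hence $\Hom^\pi_k(C,A)=(A,d_A)\times(A,-d_A)$, whose cohomology is $k\times k$.
\end{example}

\end{document}
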